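\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{corollary}{Corollary}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\cL}{\mathcal L}
\newcommand{\cC}{\mathcal C}
\newcommand{\E}{\mathcal E}
\newcommand{\ka}{\kappa}
\newcommand{\al}{\alpha}
\newcommand{\g}{\gamma}
\newcommand{\s}{\sigma}
\newcommand{\e}{\epsilon}
\newcommand{\vt}{\vartheta}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\div}{\operatorname{div}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{Abrikosov Vortex Lattices Throughout the Mixed Phase}
\author{Claude}
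\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the two-dimensional Ginzburg-Landau equations have vortex lattice solutions with exactly one zero per cell for every Ginzburg-Landau parameter $\ka$, every lattice shape and every average magnetic field below the second critical one. A connected family of such solutions joins Abrikosov's bifurcation to the weak field lattices of Sigal and Tzaneteas. If $\ka$ is large, or slightly above $1/\sqrt2$, then at every field there is exactly one inversion symmetric solution of this kind. It minimizes the energy in its symmetry class, is nondegenerate in that class, and depends analytically on the field.
\end{abstract}

\section{Introduction}

\subsection{Ginzburg-Landau equations}

This paper describes Abrikosov lattices in the whole range of magnetic fields in which a superconductor carries vortices. We study the Ginzburg-Landau equations
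\begin{equation}\label{gle}
-\Delta_A\Psi=\ka^2(1-|\Psi|^2)\Psi,\qquad -\nabla^\perp B=J,
\end{equation}
for an order parameter $\Psi:\R^2\to\C$ and a vector potential $A:\R^2\to\R^2$. Here $\nabla_A=\nabla-iA$, $\Delta_A=\nabla_A\cdot\nabla_A$ and $x^\perp=(-x_2,x_1)$. The magnetic field is $B=\curl A$ and the current is $J=\Im(\bar\Psi\nabla_A\Psi)$. The material is of type I if $\ka<1/\sqrt2$ and of type II if $\ka>1/\sqrt2$.

In the picture proposed by Abrikosov \cite{abr}, a periodic array of vortices appears when the average field $b$ drops below $\ka^2$. It persists as $b$ decreases, always with one zero of $\Psi$ per cell, and it separates into isolated vortices as $b\to0$.

The two ends of this picture have been established by perturbation theory. For $b$ close to $\ka^2$ the solutions were obtained by bifurcation from the normal state in \cite{odeh,bgt,al,dut1,ts}. Dutour \cite{dut1} also proved their uniqueness in that regime for large $\ka$. For $b$ close to $0$, Sigal and Tzaneteas \cite{st} constructed them by gluing vortices. Aydi and Sandier \cite{as} described periodic minimizers in the London limit $\ka\to\infty$, at fields far below $\ka^2$. At the single value $\ka=1/\sqrt2$ the Bogomolny equations give solutions for all fields \cite{br,wy}.

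For other $\ka$ and intermediate $b$, the energy per cell is known to have a nontrivial minimizer \cite{odeh,dut2}. To our knowledge it was not known whether any solution in this range has one zero per cell, whether such a solution is unique, or whether the two perturbative families are connected. These are the questions treated here. The difficulty is that there is no small parameter and no rotational symmetry, and that topology fixes only the algebraic number of zeros.

The optimal arrangement of the vortices is a different question. Proofs that the triangular lattice is optimal have recently been given for the limiting Coulomb and lowest Landau level problems \cite{oai,lll}. We work with the full equations and with a lattice of arbitrary fixed shape.

\subsection{Ginzburg-Landau free energy}

Solutions of \eqref{gle} are critical points of the energy
\begin{equation}\label{energy}
\E_Q(\Psi,A)=\frac12\int_Q\Big\{|\nabla_A\Psi|^2+\frac{\ka^2}{2}(1-|\Psi|^2)^2+B^2\Big\}.
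\end{equation}
We take $Q$ to be a lattice cell and omit it from the notation. Our parameter is the average field $b$. The passage to the applied field is made in Appendix \ref{app}.

\subsection{Symmetries and equivariant solutions}

The equations are invariant under rigid motions and under the gauge transformations $(\Psi,A)\mapsto(e^{i\chi}\Psi,A+\nabla\chi)$. Equivariance under rotations leads to the \emph{vortex}
\[
U^{(1)}=\big(f(r)e^{i\theta},\,a(r)\nabla\theta\big),\qquad f(0)=a(0)=0,\quad f(\infty)=a(\infty)=1 .
\]
For every $\ka>0$ there is exactly one solution of this form (Murakami \cite[Theorem A]{mur}; for large $\ka$ see \cite{abg}).

Equivariance under translations leads to lattice states. Let $\cL$ be a lattice with cell $\Omega$. We consider one flux quantum per cell, so that $b=2\pi/|\Omega|$. \emph{Throughout the paper the shape of $\cL$ is fixed and $b$ determines its size.} Constants may depend on the shape.

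Let $A^0=\frac b2x^\perp$. For $s\in\cL$ put $\varepsilon_s=1$ if $s\in2\cL$ and $\varepsilon_s=-1$ otherwise. A \emph{section} is a function satisfying
\begin{equation}\label{per}
\Psi(x+s)=\varepsilon_s\,e^{\frac{ib}{2}s^\perp\cdot x}\,\Psi(x),\qquad s\in\cL .
\end{equation}
A \emph{lattice state} is a pair $U=(\Psi,A)\in H^1_{loc}$ in which $\Psi$ is a section and $A-A^0$ is periodic. Then $|\Psi|$, $B$ and $J$ are defined on the torus $\T=\R^2/\cL$, and $\int_\T B=2\pi$.

The lowest eigenvalue of $-\Delta_{A^0}$ on sections is $b$. It is simple, with eigenfunction $\vt=e^{cz^2-b|z|^2/4}\sigma_\cL(z)$, where $z=x_1+ix_2$, $\sigma_\cL$ is the Weierstrass sigma function and $c$ is a suitable constant. The function $\vt$ is odd, its zeros are simple and form the lattice $\cL$, and $\partial_z\vt(0)=1$.

\subsection{Parity}\label{sec:parity}

As in \cite{st}, we work with \emph{odd} states:
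\[
\Psi(-x)=-\Psi(x),\qquad A(-x)=-A(x).
\]
This class is preserved by gauge transformations with even periodic $\chi$. An odd section vanishes on $\cL$, and it may vanish elsewhere too. We call it \emph{pure} if it has no other zeros. An \emph{Abrikosov lattice} is a smooth odd lattice state which solves \eqref{gle} and whose order parameter is pure.

This notion does not depend on the gauge chosen in \eqref{per}. Suppose a solution has zero set $\cL$, flux $2\pi$ per cell, and even periodic $|\Psi|$ and $B$. Choose the gauge in which $A-A^0$ is odd and periodic. The gradient of the phase of $\Psi/\vt$ is then odd and periodic and has no circulation around lattice points. So this phase is even and periodic, and the solution is an Abrikosov lattice.

\subsection{First result: Existence of vortex lattices at all fields}

To compare states with different $b$, we rescale them to a common lattice, impose $\div A=0$ and use the $C^1$ norm.

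\begin{thm}\label{thm:exist}
For every $\ka>0$ and every lattice shape the following hold.
\begin{enumerate}
\item[(a)] If $0<b<\ka^2$, the energy attains its minimum over odd lattice states, and every minimizer is gauge equivalent to an Abrikosov lattice.
\item[(b)] For every Abrikosov lattice, $\det D\Psi>0$ on $\cL$, $0<B(x)<B(0)$ for $x\notin\cL$, and $b<\max(\ka^2,\frac12)$.
\item[(c)] There is a connected set $\cC$, consisting of the normal solution $(0,A^0)$ at $b=\ka^2$ and of Abrikosov lattices, on which $b$ takes every value in $(0,\ka^2)$.
\item[(d)] For all sufficiently small $b$ there is exactly one Abrikosov lattice, up to gauge. As $b\to0$ it converges in $C^\infty_{loc}$, in a suitable gauge, to the vortex $U^{(1)}$.
\end{enumerate}
\end{thm}

\noindent\textbf{Discussion of the result.}

1) Near the normal solution, $\cC$ is Abrikosov's branch. The degree one solution of \cite[Theorem 1]{st} is $C^1$-close to the vortex in each cell, so it has one zero per cell and is the solution in (d). Thus the two known families are the two ends of one continuum, along which no vortex-antivortex pair is ever created.

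2) Along $\cC$ the applied field takes every value between the two critical fields. See Appendix \ref{app}.

3) Part (a) is a magnetic counterpart of the theorem of Bauman, Carlson and Phillips \cite{bcp} on the unique zero of minimizers of the nonmagnetic Dirichlet problem.

\medskip
The proof rests on one observation. The quotient of $\T$ by $x\mapsto-x$ carries only half a flux quantum. For a pure solution, the circulation of the superfluid velocity along each current line in this quotient is therefore at most $\pi$. This is exactly the range in which Wirtinger's inequality on the line has a favourable sign. We deduce that a pure solution of a magnetic Schr\"odinger equation is a ground state, with a remainder that controls $\nabla\log|\Psi|$ in $L^2$ away from $\cL$. The remainder prevents new zeros from forming, so that purity can replace the nodal properties used in global bifurcation theory \cite{rab}. Minimizers are brought into this setting by a max-flow min-cut argument.

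Several ingredients are classical: division by a solution \cite{mir,lm}, estimates of magnetic forms on closed curves \cite{lw}, Moser's logarithmic estimate \cite{mo}, and the continuous max-flow min-cut theorem \cite{str}. Half-integer flux also plays a special role for Aharonov-Bohm operators \cite{hhoo}.

\subsection{Second result: Uniqueness and fluctuations}

Let $L$ be the linearization of \eqref{gle} at a solution $U=(\Psi,A)$, so that $\lan w,Lw\ran=\partial_t^2\E(U+tw)|_{t=0}$. We let it act on odd pairs $w=(\xi,\al)$, where $\xi$ is a section and $\al$ is a periodic vector field. It annihilates the gauge modes $(i\chi\Psi,\nabla\chi)$.

\begin{thm}\label{thm:unique}
For every lattice shape there are $\ka_1>1/\sqrt2$ and $\ka_0<\infty$ with the following property. If $\ka\ge\ka_0$, or if $1/\sqrt2\le\ka\le\ka_1$, then for every $b\in(0,\ka^2)$:
\begin{enumerate}
\item[1)] {\rm[Uniqueness]} Up to gauge there is exactly one Abrikosov lattice, and it is the only minimizer of the energy among odd lattice states.
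\item[2)] {\rm[Stability]} $\lan w,Lw\ran\ge0$ for odd $w$, with equality only for gauge modes.
\item[3)] {\rm[Analyticity]} The rescaled solution, in a suitable gauge, is a real analytic function of $b\in(0,\ka^2)$.
\end{enumerate}
\end{thm}

The thresholds do not depend on $b$. So for these $\ka$ the Abrikosov lattices of a given shape form a single analytic curve from $b=\ka^2$ to $b=0$, with no folds and no secondary bifurcation of odd solutions with the same cell. Note that large $\ka$ does not make the problem explicit. For $b/\ka^2$ fixed in $(0,1)$ the limit is a nonlinear equation on a torus with no small parameter.

Theorem \ref{thm:unique} leaves open the interval $\ka_1<\ka<\ka_0$, and the thresholds come from compactness arguments. Both theorems concern the odd class, and we make no claim about perturbations which break parity or enlarge the cell. For comparison, minimality of the nonmagnetic vortex in a disc without a symmetry assumption was proved only recently \cite{clwy}, by a comparison of radial solutions.

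Section \ref{sec:exist} proves Theorem \ref{thm:exist}(a)--(c), using three propositions which are proved in Section \ref{sec:key}. Section \ref{sec:weak} proves Theorem \ref{thm:exist}(d), and Section \ref{sec:unique} proves Theorem \ref{thm:unique}. Unless stated otherwise, integrals are over $\T$ and $\|\cdot\|$ is the $L^2$ norm. We write $d(x)=\dist(x,\cL)$, $r=|x|$ and $D_R=\{r<R\}$.

\section{Proof of Theorem \ref{thm:exist}(a)--(c)}\label{sec:exist}

\subsection{The linear problem}

Let $(\Psi,A)$ be a smooth odd lattice state. Put $\rho=|\Psi|$. Where $\Psi\neq0$, the velocity $v=J/\rho^2$ satisfies $\curl v=-B$. Suppose $\Psi$ is pure and $W\subset\T$ has a smooth boundary which avoids $0$. Stokes' theorem, applied to $W$ or to its complement, gives
\begin{equation}\label{circ}
\oint_{\partial W}v=2\pi\mathbf 1_W(0)-\int_WB .
\end{equation}

Let $V$ be smooth, real, even and periodic, and let $H=-\Delta_A+V$ act on odd sections. If $H\Psi=0$, then $J$ is divergence free. It is also odd, so it has mean zero. Hence $J=-\nabla^\perp q$ for an even periodic \emph{stream function} $q$, and
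\begin{equation}\label{qeq}
\div(\rho^{-2}\nabla q)=B\qquad\text{where }\Psi\ne0 .
\end{equation}
On a regular level set $\{q=t\}$ the field $v$ is tangent, and it is positively oriented for the boundary of $\{q>t\}$. For solutions of \eqref{gle} we take $V=-\ka^2(1-\rho^2)$ and $q=B$.

\begin{prop}[pure solutions are ground states]\label{prop:ground}
Let $B\ge0$ and let $\Psi$ be a pure solution of $H\Psi=0$. Then $q\le q(0)$, and $\{q>t\}\subset\T$ is connected for every regular value $t$. If also $B(0)>0$, then
\begin{equation}\label{local}
\Psi=c_+z+c_-\bar z+O(r^3),\qquad q=q(0)-\tfrac12(|c_+|^2-|c_-|^2)r^2+O(r^4),\qquad |c_+|>|c_-| .
\end{equation}
Moreover $q<q(0)$ off $\cL$, and every smooth odd section $\xi$ satisfies
\begin{equation}\label{gs}
\lan\xi,H\xi\ran\ge\int\delta\,\rho^2\Big|\nabla\frac\xi\Psi\Big|^2,\qquad
\delta(x):=\frac1{2\pi}\int_{\{q>q(x)\}}B .
\end{equation}
In particular, $0$ is the lowest eigenvalue of $H$ and it is simple.
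\end{prop}

By \eqref{local}, an odd section which is $C^1$-close to such a $\Psi$ is pure. The next statement says that purity also survives limits.

\begin{prop}[no new zeros]\label{prop:closed}
Let $(\Psi_n,A_n,V_n)$ satisfy all the assumptions of Proposition \ref{prop:ground} on a fixed lattice and converge in $C^\infty$ to $(\Psi,A,V)$. If $\Psi\not\equiv0$ and $B(0)>0$, then $\Psi$ is pure and satisfies \eqref{local}.

If instead $b_n\to0$, and the convergence holds in $C^\infty_{loc}(\R^2)$ after even gauge transformations, then under the same conditions $\Psi$ vanishes only at $0$ and satisfies \eqref{local}.
\end{prop}

The last statement concerns $\C^N$-valued sections, for which we define $\E$ by the same formula \eqref{energy}.

\begin{prop}[reduction to one component]\label{prop:cut}
Let $(\Phi,A)$ be a smooth odd lattice state with values of $\Phi$ in $\C^N$, and suppose $|\Phi|\ge c\,d$ for some $c>0$. Then there is a scalar odd lattice state $(\Psi',A')$ such that
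\[
\E(\Psi',A')+\frac1{2|\Omega|}\Big(\int|B|-2\pi\Big)^2\le\E(\Phi,A).
\]
\end{prop}

The first two propositions give a theorem of Perron-Frobenius type in a magnetic field.

\begin{corollary}\label{cor:pf}
If $B\ge0$, then for every $V$ the lowest eigenvalue of $H$ is simple, and the stream function of the ground state attains its maximum at $0$. If $B(0)>0$, the ground state is pure.
\end{corollary}

\begin{proof}
For $0\le t\le1$ let $H_t$ have the potentials $(1-t)A^0+tA$ and $tV$. Its magnetic field is positive for $t<1$. Consider the set of $t\in[0,1)$ for which $H_t$ has a pure ground state. It contains $0$, because $\vt$ is pure. It is open by Proposition \ref{prop:ground}, and it is closed in $[0,1)$ by elliptic estimates and Proposition \ref{prop:closed}. So it is all of $[0,1)$.

Along a sequence $t\to1$ the normalized ground states converge to a ground state $\Psi$ of $H$ with $q\le q(0)$. It is pure if $B(0)>0$, again by Proposition \ref{prop:closed}.

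It remains to prove simplicity. By unique continuation there is a point $x_0$ with $B(x_0)>0$ and $\Psi(x_0)\ne0$. By \eqref{qeq}, $x_0$ is not a local maximum of $q$. So there is a point $x_1$ with $B(x_1)>0$ and $q(x_1)>q(x_0)$. Along the sequence, the weights $\delta$ in \eqref{gs} are therefore bounded below on a fixed disc around $x_0$. Passing to the limit in \eqref{gs}, we see that every ground state of $H$ is a constant multiple of $\Psi$ on this disc, and hence everywhere.
\end{proof}

\subsection{A priori estimates}

The following lemma contains Theorem \ref{thm:exist}(b).

\begin{lem}\label{lem:apriori}
Every Abrikosov lattice satisfies all the assumptions of Proposition \ref{prop:ground}, and
\begin{equation}\label{bounds}
\rho\le1,\qquad 0<B\le\max(\ka^2,\tfrac12)-\tfrac12\rho^2 .
\end{equation}
\end{lem}

\begin{proof}
Let $t<0$ be a regular value of $B$ and let $W=\{B>t\}$. By \eqref{circ},
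\[
0\le\oint_{\partial W}v\le2\pi-\int_WB=\int_{\{B\le t\}}B .
\]
Hence $B\ge0$. The strong maximum principle for \eqref{qeq} gives $B>0$ off $\cL$, and Proposition \ref{prop:ground} gives $B(0)=\max B>0$.

The upper bounds follow from the usual maximum principle argument (cf.\ \cite{jt}). The identity
\begin{equation}\label{rhoeq}
\tfrac12\Delta\rho^2=|\nabla_A\Psi|^2-\ka^2(1-\rho^2)\rho^2
\end{equation}
gives $\rho\le1$. Put $g=B-\frac12(1-\rho^2)$ and $D^+=(\nabla_A)_1+i(\nabla_A)_2$. The curl of the second equation in \eqref{gle} is $-\Delta B=|\nabla_A\Psi|^2-|D^+\Psi|^2-\rho^2B$. Therefore
\begin{equation}\label{geq}
\Delta g=|D^+\Psi|^2+\rho^2\big(g-(\ka^2-\tfrac12)(1-\rho^2)\big),\qquad (\partial_1+i\partial_2)g=\bar\Psi D^+\Psi .
\end{equation}
With $k=(\ka^2-\frac12)_+$ this gives $\Delta g\ge\rho^2(g-k)$. If $\max g>k$, then $g$ is constant and $\rho\equiv0$, which is excluded. So $g\le k$.
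\end{proof}

\subsection{Minimizers}

We prove Theorem \ref{thm:exist}(a). In the gauge $\div A=0$, the odd field $A-A^0$ is bounded in $H^1$ by $C\|B-b\|$. So a minimizer $(\Psi,A)$ exists by the direct method. It solves \eqref{gle}, because the equations respect parity, and it is smooth in this gauge. Since $b<\ka^2$, the state $(t\vt,A^0)$ with small $t$ has less energy than any state with $\Psi=0$. Thus $\Psi\not\equiv0$.

Let $\xi$ be a smooth odd section. Apply Proposition \ref{prop:cut} to $\Phi=(\Psi,t\xi,t'\vt)$, use minimality, and let $t'\to0$. With $H=-\Delta_A-\ka^2(1-\rho^2)$ we get
\[
\frac1{2|\Omega|}\Big(\int|B|-2\pi\Big)^2\le\E\big((\Psi,t\xi),A\big)-\E(\Psi,A)=\frac{t^2}2\lan\xi,H\xi\ran+O(t^4).
\]
The choice $t=0$ gives $B\ge0$, and small $t$ gives $H\ge0$. So $\Psi$ is a ground state of $H$, and its stream function is $B$. Corollary \ref{cor:pf} shows first that $B(0)=\max B>0$, and then that $\Psi$ is pure. \qed

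\subsection{The global branch}

We prove Theorem \ref{thm:exist}(c). On the lattice with cell area $2\pi$, consider the system
\begin{equation}\label{sys}
-\Delta_{A^0+a}\phi+\ka^2\e|\phi|^2\phi=\mu\phi,\qquad
-\Delta a=\e\Im(\bar\phi\nabla_{A^0+a}\phi),\qquad \partial_z\phi(0)=1 .
\end{equation}
Here $\e\ge0$ is a parameter. The unknowns are an odd section $\phi$, an odd periodic field $a$, and $\mu\in\C$.

Pairing the first equation with $\phi$ shows that $\mu$ is real and positive. The current is then divergence free, and so $\div a=0$. For $\e>0$ the formulas
\begin{equation}\label{scale}
b=\ka^2/\mu,\qquad \Psi(x)=\sqrt{b\e}\,\phi(\sqrt b\,x),\qquad A(x)=\sqrt b\,(A^0+a)(\sqrt b\,x)
\end{equation}
give a solution of \eqref{gle}. Since $c_+\ne0$ in \eqref{local}, they identify the pure solutions of \eqref{sys} with $\e>0$ with the gauge classes of Abrikosov lattices. At $\e=0$ the only pure solution is $(\phi,a,\mu)=(\vt,0,1)$, by Proposition \ref{prop:ground}. It corresponds to the normal solution at $b=\ka^2$.

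\begin{lem}\label{lem:compact}
The pure solutions of \eqref{sys} with $\e\ge0$, $\mu\le M$ and $\ka$ in a compact subset of $(0,\infty)$ form a compact set in $C^\infty$.
\end{lem}

\begin{proof}
By Lemma \ref{lem:apriori}, $\e|\phi|^2$ and the field $\curl(A^0+a)$ are uniformly bounded. This field is positive, and its value at $0$ is at least its mean, which is $1$. Elliptic estimates bound $(\sqrt\e\phi,a)$, and then $\phi/\|\phi\|$, in every $C^k$. By Proposition \ref{prop:closed}, every limit of $\phi/\|\phi\|$ is pure and has $c_+\ne0$. Since $\partial_z\phi(0)=1$, the norm $\|\phi\|$ is bounded above and below. Hence $\e$ is bounded too.
\end{proof}

Invert $-\Delta_{A^0}$ and $-\Delta$, and write the last equation as $\mu=\mu+\partial_z\phi(0)-1$. Then \eqref{sys} becomes a fixed point problem for a compact map of $C^{1,1/2}\times C^{1,1/2}\times\C$. At $\e=0$, the linearization at $(\vt,0,1)$ is
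\[
(-\Delta_{A^0}-1)\dot\phi=\dot\mu\vt,\qquad\dot a=0,\qquad\partial_z\dot\phi(0)=0 .
\]
It has only the zero solution, so this fixed point has index $\pm1$. By the Leray-Schauder continuation theorem \cite{ls,rab}, its component $\cC$ in the set of solutions with $\e\ge0$ is either unbounded or contains a second solution with $\e=0$.

Purity is an open and closed condition on the solution set, by \eqref{local} and Lemma \ref{lem:compact}. So all of $\cC$ is pure, which excludes the second alternative. Then $\mu$ is unbounded on $\cC$ by Lemma \ref{lem:compact}, and $b=\ka^2/\mu$ takes every value in $(0,\ka^2)$. \qed

\section{Key properties}\label{sec:key}

In this section we prove Propositions \ref{prop:ground}--\ref{prop:cut}. We then derive the energy inequalities used in the rest of the paper.

\subsection{Current lines}\label{sec:lines}

Let $\Sigma$ be the quotient of $\T$ by $x\mapsto-x$. It is a topological sphere. Even functions descend to $\Sigma$, and so do odd vector fields, regarded as one-forms. The four fixed points of the reflection are critical points of every smooth even function. Hence a regular level set of such a function is a double cover of a finite union of disjoint smooth closed curves $\g\subset\Sigma$.

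Let $B\ge0$ and let $\Psi$ be a pure solution of $H\Psi=0$. Let $t$ be a regular value in the range of $q$, and let $W$ be a component of $\{q>t\}$. The left side of \eqref{circ} equals $\int_{\partial W}|v|>0$, so $W$ contains $0$. By Sard's theorem this proves the first assertion of Proposition \ref{prop:ground}.

Orient each curve $\g$ of the level set $\{q=t\}$ by $v$, and parametrize it by $d\s=|v|\,dl$, where $dl$ is arc length. Let $\ell_\g=\oint_\g d\s$. Let $O_\g\subset\T$ be the preimage of the component of $\Sigma\setminus\g$ which does not contain $0$. Since $\{q>t\}$ is connected, $O_\g$ lies on the side of $\g$ towards which $q$ decreases. Applying \eqref{circ} to $O_\g$ and to $\{q>t\}$, we find
\begin{equation}\label{length}
\ell_\g=\frac12\int_{O_\g}B,\qquad \sum_\g\ell_\g=\pi-\frac12\int_{\{q>t\}}B=\pi(1-\delta).
\end{equation}
Since $|\nabla q|=\rho^2|v|$, the coarea formula gives, for even $G$,
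\begin{equation}\label{coarea}
\int\rho^2|v|^2G=2\int dt\sum_\g\oint_\g G\,d\s .
\end{equation}
Almost every point at which $v\neq0$ lies on a regular level set.

\subsection{Behaviour at a vortex}

\begin{lem}\label{lem:local}
Let $\Psi\not\equiv0$ be an odd solution of $H\Psi=0$ near $0$, with $B(0)>0$ and $q\le q(0)$. Then, for some $m\ge1$ and $|c_+|>|c_-|$,
\[
\Psi=c_+z^m+c_-\bar z^m+O(r^{m+2}),\qquad q=q(0)-\tfrac12(|c_+|^2-|c_-|^2)r^{2m}+O(r^{2m+2}).
\]
\end{lem}

\begin{proof}
Write $B_0=B(0)$ and $V_0=V(0)$. After a quadratic gauge transformation, $A=\frac12B_0x^\perp+O(r^3)$. By strong unique continuation \cite{ar}, $\Psi$ vanishes to a finite order $m$. By parity its Taylor series is $P_m+P_{m+2}+\dots$, and the equation gives
\[
\Delta P_m=0,\qquad\Delta P_{m+2}=(V_0+iB_0\partial_\theta)P_m .
\]
Thus $P_m=c_+z^m+c_-\bar z^m$ and, up to a harmonic polynomial of degree $m+2$,
\[
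P_{m+2}=\frac{r^2}{4(m+1)}\big[(V_0-mB_0)c_+z^m+(V_0+mB_0)c_-\bar z^m\big].
\]
Now
\[
-r\partial_rq=\Im(\bar\Psi\partial_\theta\Psi)-(x^\perp\cdot A)\rho^2=m(|c_+|^2-|c_-|^2)r^{2m}+O(r^{2m+2}).
\]
This gives the expansion of $q$, and $|c_+|\ge|c_-|$. If $|c_+|=|c_-|$, the mean of $-r\partial_rq$ over the circle of radius $r$ is
\[
-B_0|c_+|^2\Big(\frac{m^2}{m+1}+1\Big)r^{2m+2}+O(r^{2m+4}).
\]
The circular means of $q$ then increase for small $r$, which contradicts $q\le q(0)$.
\end{proof}

\subsection{The ground state inequality}

We finish the proof of Proposition \ref{prop:ground}. Let $B(0)>0$. By Lemma \ref{lem:local} the circulation of $v$ on small circles tends to $2\pi m$. So $m=1$ by \eqref{circ}, which proves \eqref{local}. The origin is a strict local maximum of $q$ and the regular superlevel sets are connected. Hence $q<q(0)$, and $\delta>0$, off $\cL$.

Put $F=\xi/\Psi$. This function is even, periodic and bounded, and $|\nabla F|\le C/d$. Integration by parts therefore produces no term at the origin, and gives
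\begin{equation}\label{gsid}
\lan\xi,H\xi\ran=\int\rho^2|\nabla F|^2+2J\cdot\Im(\bar F\nabla F).
\end{equation}
On a curve $\g$ the frequencies $k$ of $F$ lie in $(2\pi/\ell_\g)\Z$. By \eqref{length} they satisfy $2|k|\le(\ell_\g/\pi)k^2\le(1-\delta)k^2$. Hence
\[
\Big|2\oint_\g\Im(\bar F\partial_\s F)\,d\s\Big|\le(1-\delta)\oint_\g|\partial_\s F|^2d\s .
\]
We have $J\cdot\nabla=\rho^2|v|^2\partial_\s$ and $|v||\partial_\s F|\le|\nabla F|$. So by \eqref{coarea} the second term in \eqref{gsid} is at most $\int(1-\delta)\rho^2|\nabla F|^2$ in absolute value. This proves \eqref{gs}. \qed

\subsection{Absence of new zeros}

We prove Proposition \ref{prop:closed}. Normalize the stream functions by $q_n(0)=0$. They converge, so $q\le q(0)$ and Lemma \ref{lem:local} applies to the limit. Passing to the limit in \eqref{circ} on small discs gives $m=1$.

Let $x_0$ be a point outside $\cL$, or $x_0\ne0$ in the second case. Take a small disc $D$ around $x_0$ and a small disc $D_{r_0}$ disjoint from it. Choose $t$, regular for all $q_n$, with $\max_{r=r_0}q<t<q(0)$. For large $n$ the connected set $\{q_n>t\}$ contains a fixed neighbourhood of $0$ and misses $\partial D_{r_0}$. So it lies in $D_{r_0}$. Since $B(0)>0$, it follows that $\delta_n\ge c>0$ on $D$.

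Apply \eqref{gs} to a fixed odd $\xi$ with no zeros in $\bar D$. In the first case take $\xi=\vt$, and in the second take $z$ times a radial cutoff. We obtain
\[
\int_D\Big|\nabla_{A_n}\xi-\xi\,\frac{\nabla_{A_n}\Psi_n}{\Psi_n}\Big|^2\le C,\qquad\text{and so}\qquad\int_D|\nabla\log\rho_n|^2\le C .
\]
By unique continuation $\rho\not\equiv0$ on $D$. Poincar\'e's inequality then bounds $\log\rho_n$ in $H^1(D)$, and hence $\log\rho\in H^1(D)$. The mean of an $H^1$ function on the circle $|x-x_0|=t'$ is $O(|\log t'|^{1/2})$ as $t'\to0$. If $\Psi(x_0)=0$, the mean of $\log\rho$ would be at most $\log t'+C$. Therefore $\Psi(x_0)\ne0$. \qed

\subsection{Flows and cuts}

We prove Proposition \ref{prop:cut}. Write $\rho=|\Phi|$ and $p=|\nabla_A(\Phi/\rho)|$. Then
\[
|\nabla_A\Phi|^2=|\nabla\rho|^2+\rho^2p^2,\qquad p\le C/d .
\]
The field $u_A=\Im(\nabla_A\vt/\vt)$ is odd and periodic, and $\curl u_A=2\pi\delta_0-B$, where $\delta_0$ is the Dirac mass at $0$. The unit vector $\omega=|\vt|\Phi/(\vt\rho)$ is even and periodic, and $p=|(\nabla+iu_A)\omega|$.

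\emph{Step 1: cuts.} We claim that every smooth, real, even function $\zeta$ on $\T$ satisfies
\begin{equation}\label{cut}
2\pi\zeta(0)\le\int p|\nabla\zeta|+|B|\zeta_+ .
\end{equation}
Let $t\in(0,\zeta(0))$ be a regular value and let $W=\{\zeta>t\}$. Along a curve $\g\subset\Sigma$ of $\partial W$, the path $e^{i\int u_A}\omega$ in the unit sphere of $\C^N$ has speed $p$. Its endpoints differ by the factor $e^{i\oint_\g u_A}$. So $\oint_\g p\,dl\ge\dist(\oint_\g u_A,2\pi\Z)$. Summing over $\g$, we get
\[
\int_{\partial W}p\,dl\ge2\dist\Big(\pi-\frac12\int_WB,\ 2\pi\Z\Big)\ge2\pi-\int_W|B| .
\]
Integration over $t$ gives \eqref{cut}.

\emph{Step 2: a flow.} Consider the space $L^1(p\,dx;\R^2)\times L^1(|B|dx)$ with the sublinear functional $(Z,G)\mapsto\int p|Z|+|B|G_+$. By \eqref{cut}, the linear functional $(\nabla\zeta,\zeta)\mapsto2\pi\zeta(0)$ is well defined on a subspace and is dominated by it. The Hahn-Banach theorem gives $Y$ and $B'$ with
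\[
|Y|\le p,\qquad0\le B'\le|B|,\qquad\int Y\cdot\nabla\zeta+B'\zeta=2\pi\zeta(0).
\]
After symmetrization, $Y$ is odd, $B'$ is even, and the identity holds for all smooth $\zeta$. Thus $\int B'=2\pi$, and $v'=-Y^\perp$ satisfies $\curl v'=2\pi\delta_0-B'$.

\emph{Step 3: the state.} Choose $A'$ with $\curl A'=B'$ and with $A'-A^0$ odd, periodic and in $H^1$. The field $v'-u_{A'}$ is integrable, odd and curl free. So it equals $\nabla\chi$ for an even $\chi\in W^{1,1}(\T)$. The section $\Psi'=\rho e^{i\chi}\vt/|\vt|$ is odd, and
\[
|\Psi'|=|\Phi|,\qquad|\nabla_{A'}\Psi'|^2=|\nabla\rho|^2+\rho^2|v'|^2\le|\nabla_A\Phi|^2 .
\]
Finally, $\int(B^2-B'^2)\ge\int(|B|-B')^2\ge|\Omega|^{-1}(\int|B|-2\pi)^2$. \qed

\subsection{Lower bounds on the energy and the Hessian}

Let $(\Psi,A)$ be an Abrikosov lattice, let $\al$ be a smooth odd periodic field, and put $\beta=\curl\al$. On each regular current line $\g$ define the constant
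\begin{equation}\label{y}
y=-\frac1{\ell_\g}\oint_\g\al=\frac{\int_{O_\g}\beta}{\int_{O_\g}B},
\end{equation}
and put $y=0$ elsewhere. This is the relative change of the flux beyond $\g$. It is bounded, since $B>0$.

\begin{prop}\label{prop:energy}
If $(\Psi',A+\al)$ is a smooth odd lattice state with $B+\beta\ge0$, and $\rho'=|\Psi'|$, then
\begin{equation}\label{enineq}
2\E(\Psi',A+\al)-2\E(\Psi,A)\ge\int|v|^2\big[\rho'^2y^2+2y(\rho'^2-\rho^2)\big]+\frac{\ka^2}2(\rho'^2-\rho^2)^2+\beta^2 .
\end{equation}
If $w=(\xi,\al)$ is smooth and odd, write $\xi=(\eta+i\chi)\Psi$ with $\eta,\chi$ real, and put $\dot v=\nabla\chi-\al$. Then
\begin{align}
\lan w,Lw\ran&=\int\rho^2|\nabla\eta|^2+\rho^2|\dot v|^2+4\eta J\cdot\dot v+2\ka^2\rho^4\eta^2+\beta^2\label{hess}\\
&\ge\int\rho^2|v|^2(y^2+4y\eta)+2\ka^2\rho^4\eta^2+\beta^2 .\label{hessineq}
\end{align}
\end{prop}

\begin{proof}
Put $F=\Psi'/\Psi$. We integrate by parts as in \eqref{gsid} and use $\int B\beta=\int J\cdot\al$. The left side of \eqref{enineq} becomes
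\begin{equation}\label{enid}
\int\rho^2|\nabla_\al F|^2+2J\cdot\big(\Im(\bar F\nabla_\al F)+\al\big)+\frac{\ka^2}2\rho^4(|F|^2-1)^2+\beta^2 .
\end{equation}
Let $\al_\s=\al\cdot v/|v|^2$, and drop the component of $\nabla_\al F$ normal to $v$. The first two terms of the integrand are then at least
\[
\rho^2|v|^2\Big[\big|\partial_\s F+i(1-\al_\s)F\big|^2-|F|^2+2\al_\s\Big].
\]
On each curve $\g$,
\[
\oint_\g(1-\al_\s)\,d\s=\ell_\g(1+y)=\frac12\int_{O_\g}(B+\beta)\in[0,\pi].
\]
The lowest eigenvalue of $-(\partial_\s+i(1-\al_\s))^2$ on $\g$ is therefore $\ell_\g^{-2}\dist(\ell_\g(1+y),2\pi\Z)^2=(1+y)^2$. So the integral of the bracket over $\g$ is at least $\oint_\g[(y^2+2y)|F|^2-2y]\,d\s$. Now \eqref{coarea} gives \eqref{enineq}.

Formula \eqref{hess} is the quadratic part of \eqref{enid}, simplified by $\div J=0$. On $\g$ the function $\dot v\cdot v/|v|^2$ has mean $y$. Write it as $y+\tilde u$, and let $\tilde\eta$ be $\eta$ minus its mean. The tangential part of the first three terms in \eqref{hess} contributes
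\[
\oint_\g(y^2+4y\eta)\,d\s+\oint_\g\big[(\tilde u+2\tilde\eta)^2+(\partial_\s\eta)^2-4\tilde\eta^2\big]d\s .
\]
The last integral is nonnegative by Wirtinger's inequality, because $\ell_\g\le\pi$.
\end{proof}

\section{Weak fields: Proof of Theorem \ref{thm:exist}(d)}\label{sec:weak}

Fix $\ka_*>0$ and let $\ka\ge\ka_*$. We shall measure length in \emph{core units}, that is, replace $(\Psi,A)$ by $(\Psi,\ka^{-1}A)(x/\ka)$. Then
\begin{equation}\label{core}
-\Delta_A\Psi=(1-\rho^2)\Psi,\qquad-\ka^2\nabla^\perp B=J,\qquad\rho\le1,\qquad0<B\le C(\ka_*),
\end{equation}
by \eqref{bounds}. Elliptic estimates bound all covariant derivatives uniformly. So in the radial gauge about any sequence of points, Abrikosov lattices are precompact in $C^\infty_{loc}$. The radial gauge about $0$ preserves parity.

\subsection{Away from the vortices}

\begin{lem}\label{lem:far}
For every $\nu>0$ there is $R$ such that every Abrikosov lattice with $\ka\ge\ka_*$ satisfies, in core units,
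\[
1-\rho^2+|\nabla_A\Psi|+B\le\nu\qquad\text{where }d\ge R .
\]
\end{lem}

\begin{proof}
Take Abrikosov lattices and points $x_n$ with $d(x_n)\to\infty$. Since the shape is fixed, all periods tend to infinity. It suffices to show that every limit $(\Psi,A)$ centred at $x_n$ has $B=0$ and $\rho=1$, because then $\nabla_A\Psi=0$ by \eqref{rhoeq}. After passing to a subsequence and making a bounded shift, either each $x_n$ is a half period, or the distance from $x_n$ to the half periods tends to infinity.

The limiting field is nonnegative, Lipschitz and integrable, so it tends to zero at infinity. By \eqref{qeq}, $B_n$ obeys the maximum principle on discs containing no lattice point. Hence $B\equiv0$ and $A=0$.

Let $\xi$ be a radial, compactly supported function centred at $x_n$. For large $n$, in the radial gauge, it is the restriction of an odd section supported near $\pm x_n$. This is clear if $x_n$ is far from the half periods. If $x_n$ is a half period, it holds because $\Psi_n$ is even about $x_n$ in that gauge: $\rho_n$ is even and nonzero there, while $v_n$ and $A_n$ are odd. So Proposition \ref{prop:ground} gives, in the limit,
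\[
\int_{\R^2}(1-\rho^2)|\xi|^2\le\int_{\R^2}|\nabla\xi|^2 .
\]
Logarithmic cutoffs make the right side arbitrarily small. Hence $\rho\equiv1$.
\end{proof}

\subsection{Convergence to the vortex}

In the rest of this section $\ka$ stays in a compact subset of $(0,\infty)$, and we use the original units. For small $b$,
\begin{equation}\label{decay}
1-\rho+|\nabla_A\Psi|+B\le Ce^{-cd},
\end{equation}
and the same holds for derivatives. Indeed, take $R$ large. On $\{d\ge R\}$ we have $\rho^2\ge\frac12$ by Lemma \ref{lem:far}, and
\[
\Delta B-\nabla\log\rho^2\cdot\nabla B=\rho^2B,\qquad\Delta(1-\rho)=\ka^2\rho(1+\rho)(1-\rho)-\rho^{-3}|\nabla B|^2 .
\]
Compare first $B$ and then $1-\rho$ with a multiple of $\sum_{s\in\cL}e^{-c|x-s|}$, for small $c$, and use interior estimates.

\begin{lem}\label{lem:limit}
If $b_n\to0$ and $\ka_n\to\ka$, any corresponding Abrikosov lattices converge to $U^{(1)}$ in $C^\infty_{loc}$, after even gauge transformations.
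\end{lem}

\begin{proof}
Let $(\Psi,A)$ be a limit in the radial gauge about $0$. By \eqref{decay} it has flux $2\pi$, and $\rho\to1$ at infinity. Thus $B(0)=\max B>0$. By Proposition \ref{prop:closed}, $\Psi$ vanishes only at $0$ and satisfies \eqref{local}.

The sets $\{B=t\}$ with $t>0$ are compact, and \eqref{circ} holds for bounded $W$. So the current lines in $\R^2/\pm$ have $\ell_\g\le\pi$. The proof of \eqref{hessineq} therefore applies on $\R^2$ to exponentially decaying odd $w$, with $y$ given by the first expression in \eqref{y}. We apply it to the generator of rotations, corrected by a gauge mode:
\[
w=(x^\perp\cdot\nabla_A\Psi,\ -Bx),\qquad Lw=0,\qquad\eta=\partial_\theta\log\rho,\qquad\beta=\partial_\theta B .
\]
Since $B$ is constant on $\g$ and $x=\nabla(r^2/2)$, we have $y\equiv0$. So \eqref{hessineq} forces $\eta=\beta=0$. Thus $\rho$ and $B$ are radial, $v$ is azimuthal, and $(\Psi,A)=(fe^{i\theta},a\nabla\theta)$ up to a constant phase. By \cite{mur} this is $U^{(1)}$.
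\end{proof}

\subsection{Uniqueness}

On pairs satisfying the gauge condition
\begin{equation}\label{gauge}
\div\al=\Im(\bar\Psi\xi),
\end{equation}
the operator $L$ agrees with
\[
L_\#\begin{pmatrix}\xi\\ \al\end{pmatrix}=
\begin{pmatrix}\big[-\Delta_A+\ka^2(2\rho^2-1)+\frac12\rho^2\big]\xi+(\ka^2-\frac12)\Psi^2\bar\xi+2i\al\cdot\nabla_A\Psi\\[2pt]
(-\Delta+\rho^2)\al+2\Im(\overline{\nabla_A\Psi}\,\xi)\end{pmatrix}.
\]
Gustafson and Sigal \cite{gs} proved that, for $U^{(1)}$ and every $\ka$, the kernel of $L_\#$ in $L^2(\R^2)$ is spanned by the two translation modes $((\nabla_A)_k\Psi,Be_k^\perp)$. These modes are even, so the kernel contains no nonzero odd element.

\begin{prop}\label{prop:weak}
There is $b_0>0$, uniform for $\ka$ in a compact subset of $(0,\infty)$, such that for $b<b_0$ the Abrikosov lattice is unique up to gauge, and its odd zero modes are gauge modes.
\end{prop}

\begin{proof}
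Suppose $U_n$ and $U_n'$ are inequivalent Abrikosov lattices with the same $\ka_n\to\ka$ and $b_n\to0$. Use the gauges of Lemma \ref{lem:limit} on a large disc, and make $\Psi_n'/\Psi_n$ positive outside it, interpolating on an annulus. By \eqref{decay}, $w_n=U_n'-U_n=(\xi_n,\al_n)$ then tends to zero uniformly, together with its covariant derivatives.

A further gauge transformation of $U_n'$ achieves \eqref{gauge}, provided
\[
-\Delta\chi+\Im(\bar\Psi_n\Psi_n'e^{i\chi})=\div\al_n .
\]
Since $\rho_n^2\ge\frac12$ on $\{d\ge R\}$, the operators $-\Delta+\rho_n^2$ have uniformly bounded inverses on $L^\infty$, and hence between H\"older spaces. So the contraction principle gives a small even solution $\chi$. We may therefore assume \eqref{gauge}. Subtracting the equations gives
\[
|L_\#w_n|\le C|w_n|\big(|w_n|+|\nabla_{A_n}\xi_n|+|\nabla\al_n|\big).
\]

For large $R$, the zero order part of $L_\#$ on $\{d\ge R\}$ is close to a symmetric matrix with eigenvalues $2\ka^2,1,1,1$. Hence $\Delta|w_n|^2\ge c|w_n|^2$ there. So $|w_n|$ attains its maximum in $\{d\le R\}$, and $|w_n|\le C\|w_n\|_\infty e^{-cd}$. By elliptic estimates, a subsequence of $w_n/\|w_n\|_\infty$ converges to a nonzero, odd, exponentially decaying element of the kernel of $L_\#$ at $U^{(1)}$. This is impossible.

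An odd zero mode of $L$ can be made to satisfy \eqref{gauge} by subtracting a gauge mode. The same argument shows that it then vanishes.
\end{proof}

Theorem \ref{thm:exist}(d) follows from part (a), Lemma \ref{lem:limit} and Proposition \ref{prop:weak}. \qed

\section{Proof of Theorem \ref{thm:unique}}\label{sec:unique}

It suffices to prove that the Abrikosov lattice is unique and that its odd zero modes are gauge modes. Indeed, it is then the only minimizer by Theorem \ref{thm:exist}(a). So $L\ge0$, and statements 1) and 2) follow.

For 3), regard \eqref{sys} as an equation for $(\phi,a,\Im\mu,\e)$ with the parameters $\ka$ and $\Re\mu$. Call a solution \emph{regular} if the linearization, which is Fredholm of index zero, is invertible. For $\e>0$ this is equivalent to the condition on zero modes. To see this, note that an element of the kernel has $\Im\dot\mu=0$ and $\div\dot a=0$, for the same reason as in the nonlinear system. So \eqref{scale} identifies the kernel with the odd zero modes of $L$ for which $\div\al=0$ and $\partial_z\xi(0)\in\R$. These two conditions select one representative modulo gauge modes. Since \eqref{sys} is polynomial, 3) follows from uniqueness, the openness of purity and the analytic implicit function theorem.

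\subsection{A Hardy inequality on the current lines}

By Lemma \ref{lem:far} we can fix $R$ such that every Abrikosov lattice with $\ka\ge1$ satisfies, in the original units,
\begin{equation}\label{outer}
\rho^2\ge\tfrac12,\qquad|v|^2\le\ka^2/8\qquad\text{where }d\ge R/\ka .
\end{equation}
This set may be empty. On its complement we use the following estimate.

\begin{prop}\label{prop:hardy}
There is $C_0$ such that, for all sufficiently large $\ka$, all $b$, every Abrikosov lattice and every $\al$, the function \eqref{y} satisfies
\begin{equation}\label{hardy}
\int_{\{d<R/\ka\}}|v|^4y^2\le C_0\int\beta^2 .
\end{equation}
\end{prop}

\begin{proof}
It suffices to show that every sequence of Abrikosov lattices with $\ka_n\to\infty$ has a subsequence on which \eqref{hardy} holds with one constant. The two sides of \eqref{hardy} scale in the same way under a change of the unit of length. Also $v$, $y$ and the current lines do not change when $\Psi$ is multiplied by a constant. Recall that $b_n<\ka_n^2$. There are two cases.

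\emph{Case 1: $b_n/\ka_n^2\to0$.} Use core units and pass to a limit centred at $0$. By \eqref{core} the limiting field is constant. It is also integrable, so it vanishes. We obtain an odd solution of $-\Delta u=(1-|u|^2)u$. By Lemma \ref{lem:far}, $|u|\to1$ at infinity, and by \eqref{circ} its degree is one.

Apply Proposition \ref{prop:ground} to $e^{i\theta}\zeta(r/t)$, where $\zeta$ is a fixed cutoff supported away from $0$. In the limit this bounds $\int_{t<r<8t}(1-|u|^2)$ uniformly in $t$. Then \eqref{rhoeq} bounds $\int_{2t<r<4t}|\nabla u|^2$. Pohozaev's identity gives
\[
\int_{D_t}(1-|u|^2)^2\le Ct\int_{\partial D_t}\big(|\nabla u|^2+(1-|u|^2)^2\big),
\]
and the right side is bounded along a sequence $t\to\infty$. Mironescu's theorem \cite{mir} states that a degree one solution with $\int_{\R^2}(1-|u|^2)^2<\infty$ is, up to a translation and a phase, the radial solution $f_0(r)e^{i\theta}$, where $f_0>0$ for $r>0$ and $f_0'(0)>0$. The centre is $0$ by parity.

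Thus the limiting stream function is radial, with derivative $-f_0^2/r$. The convergence is smooth, and $\Psi_n(0)=0$, $\nabla q_n(0)=0$. So with $r_0=R$ and $n$ large,
\begin{equation}\label{star}
\begin{gathered}
|v_n|\le C/r\quad\text{and}\quad\partial_rq_n<0\quad\text{for }0<r\le2r_0,\qquad\int_{D_{2r_0}}B_n\le\pi,\\
\max_{r=2t}q_n<\min_{r=t}q_n\quad\text{for }0<t\le r_0 .
\end{gathered}
\end{equation}
Let $x\in D_{r_0}$ lie on a regular level set. By \eqref{star} and connectedness, $\{q_n>q_n(x)\}$ is a star-shaped subset of $D_{2|x|}$, and $O_\g$ is its exterior. Since $\int\beta=0$ and $\int_{O_\g}B_n\ge\pi$,
\[
|v_n(x)|^2|y(x)|\le\frac C{|x|^2}\int_{D_{2|x|}}|\beta| .
\]
The right side is bounded by a multiple of the Hardy-Littlewood maximal function of $\beta\mathbf 1_{D_{2r_0}}$. Hence
\begin{equation}\label{inner}
\int_{D_{r_0}}|v_n|^4y^2\le C\int\beta^2,
\end{equation}
which is \eqref{hardy}.

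\emph{Case 2: $b_n/\ka_n^2\ge c>0$.} Rescale to the lattice with cell area $2\pi$. This differs from core units by a bounded factor. By \eqref{core}, $B_n\to1$ in $C^\infty$, and the potentials $V_n=-(\ka_n^2/b_n)(1-\rho_n^2)$ are bounded in every $C^k$. Now normalize $\Psi_n$ in $L^2$ and use the gauge $\div A_n=0$. A subsequence converges smoothly. By Proposition \ref{prop:closed}, the limit is pure and satisfies \eqref{local}. So \eqref{star} holds for some small $r_0$, and \eqref{inner} follows as before.

Outside $D_{r_0}$ the normalized $|\Psi_n|$ are bounded below, so $|v_n|\le C|\nabla q_n|\le C$. Let $M$ be a large uniform bound for the second derivatives of $q_n$, and let $x$ lie on a regular current line $\g$. By Taylor's formula, $q_n<q_n(x)$ on the open disc with centre $x-\nabla q_n(x)/M$ and radius $|\nabla q_n(x)|/M$. This disc has $x$ on its boundary and does not meet the level set, so it lies in $O_\g$. Thus $|O_\g|\ge c|\nabla q_n(x)|^2$. Since $B_n\ge\frac12$, the Cauchy-Schwarz inequality gives
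\[
|y(x)|\le2\|\beta\|\,|O_\g|^{-1/2}\le C\|\beta\|/|\nabla q_n(x)| .
\]
Hence $|v_n|^2|y|\le C\|\beta\|$ outside $D_{r_0}$. Together with \eqref{inner}, this proves \eqref{hardy} with the integral taken over the whole torus.
\end{proof}

\subsection{Large $\ka$}

Choose $\ka_0\ge1$ so that Proposition \ref{prop:hardy} applies for $\ka\ge\ka_0$ and $\ka_0^2\ge8C_0$. By \eqref{outer} and \eqref{hardy},
\begin{equation}\label{absorb}
\frac4{\ka^2}\int|v|^4y^2\le\frac12\int_{\{d\ge R/\ka\}}|v|^2y^2+\frac12\int\beta^2 .
\end{equation}
Let $U$ and $U'$ be two Abrikosov lattices with the same $b$. Then $B'>0$, and $\rho'$ also satisfies \eqref{outer}. In \eqref{enineq} we use
\[
2|v|^2|y|\,|\rho'^2-\rho^2|\le\frac{\ka^2}4(\rho'^2-\rho^2)^2+\frac4{\ka^2}|v|^4y^2
\]
and then \eqref{absorb}. This gives
\[
2\E(U')-2\E(U)\ge\frac{\ka^2}4\|\rho'^2-\rho^2\|^2+\frac12\|B'-B\|^2 .
\]
The same inequality holds with $U$ and $U'$ exchanged. Hence $\rho'=\rho$ and $B'=B$. By \eqref{gle} also $v'=v$, so $U$ and $U'$ are gauge equivalent.

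In the same way, $4\rho^2|v|^2|y\eta|\le\ka^2\rho^4\eta^2+4\ka^{-2}|v|^4y^2$, so \eqref{hessineq} and \eqref{absorb} give
\[
\lan w,Lw\ran\ge\ka^2\|\rho^2\eta\|^2+\tfrac12\|\beta\|^2 .
\]
If $Lw=0$, then $\eta=0$, and \eqref{hess} gives $\dot v=0$. Thus $w=(i\chi\Psi,\nabla\chi)$. This proves the theorem for $\ka\ge\ka_0$.

\subsection{$\ka$ close to $1/\sqrt2$}

First let $\ka^2=\frac12$. We show that every Abrikosov lattice satisfies the Bogomolny equations. The proof of Lemma \ref{lem:apriori} gave $g\le0$. Suppose that $\min g<0$. At a minimum outside $\cL$, \eqref{geq} gives $D^+\Psi=0$ and $\Delta g<0$, which is impossible. At the origin, \eqref{local} gives
\[
g=g(0)+|c_-|^2r^2+\Re(c_+\bar c_-z^2)+O(r^4).
\]
Since $|c_+|>|c_-|$, a minimum at $0$ requires $c_-=0$. But then $D^+\Psi=O(r^2)$ by parity, and $\Delta g=|c_+|^2g(0)r^2+O(r^4)<0$ for small $r>0$. This is again impossible. So $g\equiv0$.

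Now \eqref{qeq} reads $\Delta\log\rho^2=\rho^2-1$ off $\cL$, and we can use the standard uniqueness argument \cite{jt,br}. For two solutions, $\log(\rho'^2/\rho^2)$ is bounded. So it satisfies $\Delta\log(\rho'^2/\rho^2)=\rho'^2-\rho^2$ on all of $\T$, and it vanishes by the maximum principle. Next, $J=\frac12\nabla^\perp\rho^2$, and an integration by parts turns \eqref{hess} into
\[
\lan w,Lw\ran=\int\rho^2|\dot v-\nabla^\perp\eta|^2+(\beta+\rho^2\eta)^2 .
\]
If this vanishes, the bounded function $\eta$ solves $\Delta\eta=\rho^2\eta$. Hence $\eta=0$ and $\dot v=0$.

So for $\ka^2=\frac12$ and each $\mu>1$, the system \eqref{sys} has exactly one pure solution with $\e\ge0$, and it is regular. The same is true for $\mu=1$. In that case $\e=0$ by Lemma \ref{lem:apriori}. Regularity then means that $d\mu/d\e\ne0$ on the branch through $(\vt,0,1)$. On this branch $\partial_\e\curl a=\frac12(\lan|\vt|^2\ran-|\vt|^2)$ at $\e=0$, where $\lan\cdot\ran$ is the cell average. First order perturbation theory gives Abrikosov's formula
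\[
\lan|\vt|^2\ran\,\frac{d\mu}{d\e}\Big|_{\e=0}=(\ka^2-\tfrac12)\lan|\vt|^4\ran+\tfrac12\lan|\vt|^2\ran^2>0 .
\]

Finally, let $\ka$ vary in $[1/\sqrt2,1]$. Proposition \ref{prop:weak} covers $b<b_0$, so it remains to consider $1\le\mu\le1/b_0$. Let $\ka_n\to1/\sqrt2$ and $\mu_n\to\mu$ in this range. By Lemma \ref{lem:compact}, all corresponding pure solutions converge to the single regular solution found above. By the implicit function theorem they are unique and regular for large $n$. This gives $\ka_1>1/\sqrt2$ and completes the proof. \qed

\appendix

\section{Critical magnetic fields}\label{app}

The critical fields are $h_{c2}=\ka^2$ and, as in \cite{st}, $h_{c1}=\E_{\R^2}(U^{(1)})/2\pi$. A lattice solution is in equilibrium with the applied field $h$ if its Gibbs energy per unit area, $(\E-2\pi h)/|\Omega|$, is stationary under dilations of the state and the lattice. This condition is the virial relation of \cite{dgr},
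\[
h=\frac1{2\pi}\int\Big(\frac12|\nabla_A\Psi|^2+B^2\Big).
\]
The right side is continuous on $\cC$, and it equals $h_{c2}$ at the normal solution. By \eqref{decay} and Lemma \ref{lem:limit}, as $b\to0$ it converges to the same expression for $U^{(1)}$ on $\R^2$. That expression is $h_{c1}$, because the vortex satisfies $\int_{\R^2}B^2=\frac{\ka^2}2\int_{\R^2}(1-\rho^2)^2$ \cite{jt}. Since $\cC$ is connected, we obtain the following.

\begin{corollary}
For every $\ka$, every lattice shape and every $h$ strictly between $h_{c1}$ and $h_{c2}$, there is an Abrikosov lattice in equilibrium with the applied field $h$.
\end{corollary}

\end{document}
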